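\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Sb}{\overline{\mathcal S}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sr}{\mathsf r}
\newcommand{\su}{\mathsf u}

\title[Entropy along the Ricci flow near a locally symmetric metric]{Monotonicity of topological entropy along the Ricci flow near a locally symmetric metric}
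\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manning asked whether the topological entropy of the geodesic flow decreases along the normalized Ricci flow near a hyperbolic metric in dimension $n\geq3$. Butt, Erchenko and Humbert proved this in a $C^N$-neighborhood, with $N$ growing with $n$. We prove it in a $C^2$-neighborhood. We also prove it near every negatively curved locally symmetric metric, in a $C^{2,\alpha}$-neighborhood for any $\alpha>0$, with a sharp rate of decrease. Finally, we show that the global statement, true on surfaces, fails in every dimension $n\geq3$, even for arbitrarily pinched metrics.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{normalized Ricci flow} (NRF) starting from a metric $g$ on a closed connected manifold $M^n$ is the volume-preserving evolution
\begin{equation}\label{eq:NRF}
\partial_t g(t)=-2\Ric_{g(t)}+\tfrac2n\,\Sb(g(t))\,g(t),\qquad g(0)=g,
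\end{equation}
where $\Sb$ is the average of the scalar curvature. Manning \cite{Man04} showed that on a surface of non-constant negative curvature, the topological entropy $h$ of the geodesic flow strictly decreases along the NRF. He asked whether the same happens near a hyperbolic metric when $n\geq3$ \cite[Question 5]{Man04}. Butt, Erchenko and Humbert \cite{BEH} proved that it does, in a $C^N$-neighborhood with $N$ depending on $n$. Their bound on the derivative of the entropy uses $N=\frac32n+17$.

The natural topology for the question is $C^2$, in which negative curvature is an open condition. The question also makes sense near the complex, quaternionic and Cayley hyperbolic metrics, which minimize the entropy at fixed volume as well \cite{BCG95}. Our main theorem addresses both points. All metrics in this paper are smooth.

\begin{theorem}\label{thm:main}
Let $(M^n,g_0)$ be a closed locally symmetric manifold of negative curvature, with $n\geq3$. Let $r=2$ if $g_0$ is real hyperbolic, and let $r>2$ be any real number otherwise. There is $\eps>0$ with the following property. If $\|g-g_0\|_{C^r}<\eps$ and $g$ is not locally symmetric, then the NRF starting from $g$ exists and is negatively curved for all $t\geq0$, and
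\[
\frac{d}{dt}h(g(t))<0\qquad\text{for all }t\geq0 .
\]
\end{theorem}

One would like to assume only negative curvature, as in dimension two. This is impossible, even under the strongest pinching conditions.

\begin{theorem}\label{thm:counter}
Let $(M,g_0)$ be as in Theorem \ref{thm:main}, with $b_1(M)>0$. For every $\ell\geq2$ and $\eps>0$, some finite cyclic cover of $M$ carries a negatively curved metric $g$ such that $\|g-g_0\|_{C^\ell}<\eps$ and
\[
\frac{d}{dt}\Big|_{t=0}h(g(t))>0
\]
along the NRF starting from $g$.
\end{theorem}

Closed hyperbolic manifolds with $b_1>0$ exist in every dimension \cite{Mil}. So in each dimension $n\geq3$, the constant $\eps$ in Theorem \ref{thm:main} must depend on the manifold.

\subsection{Related results}
Before \cite{BEH}, Thompson \cite{Tho} proved that the derivative at $t=0$ is negative for negatively curved metrics of non-constant curvature in the conformal class of a hyperbolic metric. The proof in \cite{BEH} rests on Flaminio's formula \cite{Fla} for the Hessian of the entropy at a real hyperbolic metric. It then combines a Taylor expansion with the coercivity of the generalized X-ray transform \cite{Gui,GL19}. Humbert \cite{Hum} used such a scheme for Katok's entropy conjecture near real and complex hyperbolic metrics.

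Wang and Zhu \cite{WZ} studied the Hessian of the entropy among metrics of constant scalar curvature near a hyperbolic metric. They showed that it is negative on transverse-traceless tensors of high frequency, because the scalar curvature varies at a higher order than the entropy. This mismatch is the starting point of our proof of Theorem \ref{thm:counter}.

\subsection{Stability estimate}
For $g$ near $g_0$, there are a diffeomorphism $\varphi_g$ and a constant $c_g>0$ such that $S_g:=c_g\varphi_g^*g-g_0$ is divergence-free with $\int_M\tr S_g=0$; see Lemma \ref{lem:slice}. Theorem \ref{thm:main} will follow from a bound on the derivative in terms of $S_g$.

\begin{theorem}\label{thm:stab}
Let $(M,g_0)$ be as in Theorem \ref{thm:main}, and let $g(t)$ be the NRF starting from $g$.
\begin{enumerate}
\item For every $\alpha\in(0,1)$ there are $\eps,C>0$ such that, if $\|g-g_0\|_{C^{2,\alpha}}<\eps$, then
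\[
-C\|S_g\|_{H^{3/2}}^2\leq\frac{d}{dt}\Big|_{t=0}h(g(t))\leq-C^{-1}\|S_g\|_{H^{3/2}}^2 .
\]
\item Suppose that $g_0$ is real hyperbolic. For every $\eta>0$ there is $\eps>0$ such that, if $\|g-g_0\|_{C^2}<\eps$, then
\[
\frac{d}{dt}\Big|_{t=0}h(g(t))\leq-\|S_g\|_{H^{3/2}}^{2+\eta}.
\]
\end{enumerate}
\end{theorem}

The upper bound in \cite{BEH} involves the $H^{-1/2}$-norm. Part (1) gains two derivatives, and it is sharp since it is two-sided.

\begin{remark}
We do not know whether $r=2$ is allowed in Theorem \ref{thm:main} when $g_0$ is not real hyperbolic, nor whether $\eta=0$ is allowed in Theorem \ref{thm:stab}(2), up to a constant factor.
\end{remark}

\subsection{Strategy of the proof}
As in \cite{Man04,Tho,BEH}, the derivative of the entropy is $-h\Phi$ for an explicit functional $\Phi$. We write $\Phi$ as the integral of the Ricci curvature against the difference of the Liouville and Bowen--Margulis measures.

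In Section \ref{sec:taylor} we expand $\Phi$ to second order, with a remainder $O(\|S\|_{H^{3/2}}^{2+c})$. We avoid bounding a third derivative of $\Phi$, which is what costs regularity in \cite{BEH}. Instead we compare the dynamics of $g$ and $g_0$ up to times of order $|\log\|S\|_{H^{3/2}}|$, using the estimates of Section \ref{sec:Phi}.

In Section \ref{sec:hessian} we show that the quadratic term is coercive. It is the Hessian of the entropy composed with the Einstein operator, and these two commute. We extract the nondegeneracy of the Hessian from the natural map of Besson, Courtois and Gallot, which treats the four families of spaces together.

In the $C^2$ topology our remainder estimate is no longer available. In Section \ref{sec:C2} we control the high frequencies by Manning's argument, based on the Riccati equation and Ruelle's inequality. Its error term involves only the $H^1$-norm, and it is compensated by the expansion of the low frequencies. Sections \ref{sec:flow} and \ref{sec:counter} contain the proofs of Theorems \ref{thm:main} and \ref{thm:counter}.

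\section{Preliminaries}

We write $\nu(F)$ for $\int F\,d\nu$, and $\|\cdot\|_s$ for the norm of $H^s(M)$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $(M,g_0)$ and on fixed H\"older exponents.

\subsection{Topological entropy}
Let $g$ be negatively curved, with geodesic flow $\phi_g^s$ generated by $X_g$ on the unit tangent bundle $S^gM$. Let $\mu_g$ be the measure of maximal entropy and $m_g$ the Liouville measure, both of mass one. The entropy $h(g)$ equals the volume growth rate of the universal cover $\widetilde M$ \cite{Man79}. Its differential is \cite{KKW}
\begin{equation}\label{eq:KKW}
dh_g(T)=-\tfrac12h(g)\,\mu_g\big(T(v,v)\big).
\end{equation}
If $g'$ is another negatively curved metric, the equidistribution of closed geodesics gives the inequality of Katok and Knieper \cite{Kat,Kni}:
\begin{equation}\label{eq:KK}
h(g')\geq h(g)\big/\mu_g\big(|v|_{g'}\big).
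\end{equation}

Let $R_v$ be the Jacobi operator and $U(v)\geq0$ the shape operator of the unstable horosphere. With a dot for the covariant derivative along the flow, we have $\dot U+U^2+R_v=0$. Put $u=\tr U$. Every invariant probability measure $\nu$ has entropy at most $\nu(u)$, by Ruelle's inequality. The measure $m_g$ is the equilibrium state of $-u$, with pressure zero, and its entropy is $h_L(g)=m_g(u)$.

\subsection{Locally symmetric metrics and symmetric tensors}\label{sec:sym}
We scale $g_0$ so that its maximal sectional curvature is $-1$. We write $SM,\phi_0,X_0,m_0,h_0$ for the objects attached to $g_0$. The space $\widetilde M$ is a hyperbolic space over a division algebra of real dimension $q\in\{1,2,4,8\}$. Let $P_v$ be the orthogonal projection onto the $(-4)$-eigenspace of $R_v$, which has rank $q-1$. For $g_0$, the operator $U(v)$ is
\[
A(v):=\Id-v\otimes v+P_v .
\]
It is obtained by inserting $v$ twice into a parallel tensor. We write $A^{-1}$ for its inverse on $v^\perp$. We have $\mu_{g_0}=m_0$, $h_0=\tr A=n+q-2$, and $\Ric_{g_0}=-\kappa g_0$ with $\kappa=\tr A^2$.

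Let $D$ be the symmetrized covariant derivative of $g_0$ and $D^*$ the divergence. For a symmetric two-tensor $S$, put $\pi_2^*S(v)=S(v,v)$. The \emph{Einstein operator} is $\Delta_E=\nabla^*\nabla-2R^\circ=\Delta_L+2\kappa$, where $\Delta_L$ is the Lichnerowicz Laplacian. The linearization of $g\mapsto\Ric_g+\kappa g$ at $g_0$ is \cite[1.174]{Bes}
\begin{equation}\label{eq:linRic}
S\mapsto\tfrac12\Delta_ES-D\big(D^*S+\tfrac12d\tr S\big).
\end{equation}
Koiso's Weitzenb\"ock formula \cite[Section 12.H]{Bes} gives $\langle\Delta_ES,S\rangle\geq\int_M(\kappa|S|^2-\langle R^\circ S,S\rangle)$. In a basis that diagonalizes $S$, with eigenvalues $s_i$ and sectional curvatures $K_{ij}\leq-1$, the integrand is $-\frac12\sum_{i\neq j}K_{ij}(s_i+s_j)^2$. Hence
\begin{equation}\label{eq:koiso}
\Delta_E\geq n-2>0 .
\end{equation}

Let $\cT$ be the space of smooth symmetric two-tensors with $D^*S=0$ and $\int_M\tr S=0$. The spectral projections of $\Delta_E$ preserve $\cT$, since $\Delta_L$ commutes with the divergence and the trace.

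Write $\widetilde M=\mathbf G/\mathbf K$ and $M=\Gamma\backslash\widetilde M$. Tensors on $M$ and on $SM$ are vector-valued functions on $\Gamma\backslash\mathbf G$. The Casimir operator is symmetric and commutes with right translations, in particular with the geodesic flow. On tensors over $M$ it is a multiple of $\Delta_L$ \cite{MS}. Therefore, if $L,L'$ are $\mathbf G$-invariant differential operators from symmetric two-tensors to tensors over $SM$, and if $S,S'$ lie in different eigenspaces of $\Delta_E$, then
\begin{equation}\label{eq:casimir}
m_0\big\langle LS,(\phi_0^s)^*L'S'\big\rangle=0\qquad\text{for all }s\in\R .
\end{equation}
Here the pullback is taken with parallel transport.

We need the following form of Ebin's slice theorem \cite{Ebi}.

\begin{lemma}[Slice lemma]\label{lem:slice}
Let $E$ be $W^{2,2n}$ or $C^{2,\alpha}$. If $\|g-g_0\|_E$ is small, there are a smooth diffeomorphism $\varphi_g$ and $c_g>0$ such that $S_g=c_g\varphi_g^*g-g_0\in\cT$ and
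\[
\|S_g\|_E+\|\varphi_g-\mathrm{id}\|_{C^2}+|c_g-1|\leq C\|g-g_0\|_E .
\]
\end{lemma}

\begin{proof}
Consider the equation $D^*_{\psi^*g_0}g=0$ for $\psi=\exp V$, with $V$ in $W^{3,2n}$ or $C^{3,\alpha}$. Its left side is a smooth function of $(g,V)$, with values in $W^{1,2n}$ or $C^{1,\alpha}$. Its derivative in $V$ at $(g_0,0)$ is $-2D^*D$, which is invertible because there are no Killing fields. The implicit function theorem gives a solution $\psi$, which is smooth by elliptic regularity. Take $\varphi_g=\psi^{-1}$, and choose $c_g$ so that $\int_M\tr S_g=0$.
\end{proof}

\subsection{The generalized X-ray transform}\label{sec:xray}
We call a smooth function on $SM$ \emph{polynomial} if it is a polynomial of degree at most five on each fiber. Such functions are the sections of a vector bundle over $M$, so the norms $\|\cdot\|_s$ apply to them. A \emph{cutoff of width $N$} is an even function $\chi$ supported in $[-N,N]$ whose restriction to $[0,\infty)$ is smooth, with $C^2$-norm at most $C$. Put
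\begin{align*}
B_g^\chi(F,G)&=\int_\R\chi(s)\,m_g(F\cdot G\circ\phi_g^s)\,ds,\\
\Cov(F,G)&=\int_\R\big(m_0(F\cdot G\circ\phi_0^s)-m_0(F)m_0(G)\big)\,ds .
\end{align*}
By exponential mixing \cite{Liv}, the last integrand is $O(e^{-c|s|}\|F\|_{C^\beta}\|G\|_{C^\beta})$ for each $\beta>0$.

On polynomial functions, $\Cov$ and $B_0^\chi:=B_{g_0}^\chi$ are given by pseudodifferential operators of order $-1$ on $M$. In particular, they are bounded for the norm $\|\cdot\|_{-1/2}$. If $\chi(0)>0$, both principal symbols are positive multiples of
\begin{equation}\label{eq:symbol}
|\xi|^{-1}\int_{\{v\in S_xM:\ \xi(v)=0\}}F(x,v)\overline{G(x,v)}\,dv .
\end{equation}
For $\Cov$, this is due to Guillarmou \cite{Gui}; see also \cite{GoL}. For $B_0^\chi$, it is the classical computation of the normal operator in polar coordinates.

\subsection{Equilibrium states}
Let $\nu_\psi$ be the equilibrium state of a H\"older function $\psi$ for the flow $\phi_0$, so that $\nu_0=m_0$. In the next lemma, the H\"older norm of the observable appears only with an exponentially small factor. Part (3) is a version of Kadyrov's effective uniqueness theorem \cite{Kad}, and we use his argument.

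\begin{lemma}\label{lem:thermo}
Fix $\beta>0$. Let $N\geq1$ and $F\in C^\beta(SM)$. Suppose that $\psi$ and $\psi'$ are within $\delta\leq c$ of constants in $C^\beta$.
\begin{enumerate}
\item If $F\geq0$, then $\nu_\psi(F)\leq e^{CN\delta}\nu_{\psi'}(F)+Ce^{-cN}\|F\|_{C^\beta}$.
\item If $N\delta\leq1$ and $G-(\psi-\psi')$ is constant, then
\[
|\nu_\psi(F)-\nu_{\psi'}(F)-\Cov(F,G)|\leq CN^2\delta\|F\|_{L^2(m_0)}\|G\|_{L^2(m_0)}+Ce^{-cN}\|F\|_{C^\beta}.
\]
\item If $\nu$ is a $\phi_0$-invariant probability measure of entropy $h_0-\Delta$, then
\[
|\nu(F)-m_0(F)|\leq CN\sqrt\Delta\,\|F\|_{C^0}+Ce^{-cN}\|F\|_{C^\beta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Code $\phi_0$ by a suspension over a mixing subshift of finite type $(\Sigma,\sigma)$, with H\"older roof $\rho$ \cite{Bow}. Put $F^\flat=\int_0^\rho F\circ\phi_0^s\,ds$. The coding is finite-to-one. So an invariant measure $\nu$ lifts with the same entropy, and $\nu(F)=\bar\nu(F^\flat)/\bar\nu(\rho)$ for a $\sigma$-invariant probability measure $\bar\nu$.

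We use the following standard facts \cite{PP}. The measure $\bar\nu_\psi$ is the Gibbs measure of $\psi^\flat-P(\psi)\rho$, where $P$ is the pressure. This potential is cohomologous to a normalized one-sided potential $\log p_\psi$. For small $\psi$, the transfer operators $\cL_\psi$ of $\log p_\psi$ have a uniform spectral gap. Moreover, $\log p_\psi$ and $\bar\nu_\psi$ are Lipschitz functions of $\psi$, with values in a H\"older space and in its dual.

(1) Let $Z$ be a cylinder of length $k$. Then $\bar\nu_\psi(Z)=\bar\nu_\psi(\cL_\psi^k1_Z)$ and $\cL_\psi^k1_Z=e^{O(k\delta)}\cL_0^k1_Z$. By bounded distortion, the H\"older norm of $\cL_0^k1_Z$ is at most $C\bar\nu_0(Z)$. Hence
\begin{equation}\label{eq:cyl}
\bar\nu_\psi(Z)=e^{O(k\delta)}\bar\nu_0(Z).
\end{equation}
The function $F^\flat$ is within $Ce^{-cN}\|F\|_{C^\beta}$ of a function of the coordinates in $[-N,N]$. This proves (1).

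(2) Let $\nu_s$ be the equilibrium state of $\psi'+sG$. Put $F_s=F-\nu_s(F)$ and $G_s=G-\nu_s(G)$. Then
\[
\frac{d}{ds}\nu_s(F)=\frac1{\bar\nu_s(\rho)}\sum_{k\in\mathbb Z}\bar\nu_s\big(F_s^\flat\cdot G_s^\flat\circ\sigma^k\big).
\]
The same expression, with $m_0$ in place of $\nu_s$, equals $\Cov(F,G)$. In both sums, the terms with $|k|>N$ contribute $O(e^{-cN}\|F\|_{C^\beta})$. For $|k|\leq N$, apply \eqref{eq:cyl} on cylinders of length $O(N)$, and then the Cauchy--Schwarz inequality. Corresponding terms differ by $O(N\delta\|F\|_{L^2}\|G\|_{L^2}+e^{-cN}\|F\|_{C^\beta})$, and (2) follows.

(3) The number $\Delta\,\bar\nu(\rho)=-h(\bar\nu)-\bar\nu(\log p_0)$ is the mean relative entropy of the transition probabilities of $\bar\nu$ with respect to $p_0$. Pinsker's inequality gives
\[
|\bar\nu(f)-\bar\nu(\cL_0f)|\leq C\sqrt\Delta\,\sup|f|
\]
for every bounded one-sided function $f$. If $f$ depends on the first $2N+1$ coordinates, then $\cL_0^{2N+1}f$ has H\"older norm $O(\sup|f|)$. So $\cL_0^{3N+1}f=\bar\nu_0(f)+O(e^{-cN}\sup|f|)$. Sum the inequality over $f,\cL_0f,\dots,\cL_0^{3N}f$, and apply the result to shifted approximations of $F^\flat$ and $\rho$.
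\end{proof}

\section{Definition and first properties of the functional $\Phi$}\label{sec:Phi}

For $g$ negatively curved, the functional of \cite{BEH} is
\[
\Phi(g)=\mu_g(-\Ric_g(v,v))+\tfrac1n\Sb(g)=(\mu_g-m_g)(-\Ric_g(v,v)).
\]
By \eqref{eq:NRF} and \eqref{eq:KKW},
\begin{equation}\label{eq:deriv}
\frac{d}{dt}h(g(t))=-h(g(t))\,\Phi(g(t)).
\end{equation}
Also $\Phi(c\varphi^*g)=c^{-1}\Phi(g)$ for every diffeomorphism $\varphi$ and every $c>0$.

Let $g=g_0+S$ with $S\neq0$. We identify $(TM,g)$ with $(TM,g_0)$ by the positive $g_0$-symmetric isometry, and hence $S^gM$ with $SM$. Let $\mathbf R_g$ be the curvature tensor, and put
\[
\tau=\|S\|_{3/2},\qquad\delta_1=\|S\|_{C^1},\qquad\delta_2=\delta_1+\|\mathbf R_g-\mathbf R_{g_0}\|_{C^0}.
\]
Throughout Sections \ref{sec:Phi}--\ref{sec:C2} we assume that
\begin{equation}\label{eq:standing}
\delta_2+\|S\|_{W^{2,2n}}\leq\eps
\end{equation}
for a small $\eps$. By Lemma \ref{lem:slice}, this holds for $S_g$ whenever $g$ is $C^2$-close to $g_0$. Since $W^{2,2n}\subset C^{1,1/2}$, interpolation gives
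\begin{equation}\label{eq:delta1}
\delta_1\leq C\tau^c .
\end{equation}

The two connections differ by $O(\delta_1)$, and so do $X_g$ and $X_0$. The density $dm_g/dm_0$ is a function on $M$ within $O(\delta_1)$ of $1$ in $C^1$. By Rauch's theorem, $\|d\phi_g^s\|\leq Ce^{5|s|/2}$. We often drop the subscript $g$ from $h,\mu,m,X$.

For a function $F$ on $SM$, define its time average
\[
\widehat F=3\int_0^\infty e^{-3s}F\circ\phi_g^{-s}\,ds,\qquad\text{so that}\qquad F=\widehat F+\tfrac13X\widehat F .
\]
This operation is uniformly bounded in the Lipschitz and H\"older norms. It does not change integrals against invariant measures. We fix an isometric embedding of $TM$ in a trivial bundle, and we apply the operation to matrices entry by entry.

\subsection{The Riccati equation}
Put $W=U-A$ and $\cE=-(\dot A+A^2+R_v)$, where $U$, $R_v$ and the dot refer to $g$. The entries of $\cE$ are polynomial. We have $|\dot A|\leq C|\nabla S|$ and $|\cE|\leq C\delta_2$. The Riccati equation becomes
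\begin{equation}\label{eq:ric}
\dot W+AW+WA+W^2=\cE .
\end{equation}
Equivalently, $\dot W+\frac12((A+U)W+W(A+U))=\cE$. Since $A+U\geq1$ on $v^\perp$, this linear equation is dissipative, and
\begin{equation}\label{eq:Wbound}
|W|\leq\int_0^\infty e^{-s}|\cE|\circ\phi_g^{-s}\,ds\leq C\delta_2 .
\end{equation}

For every invariant probability measure $\nu$,
\begin{equation}\label{eq:WE}
c\|\widehat\cE\|_{L^2(\nu)}\leq\|W\|_{L^2(\nu)}\leq C\|\widehat\cE\|_{L^2(\nu)}.
\end{equation}
The first inequality holds because $\cE=XW+O(|W|)$ entrywise. For the second, let $Y$ be the compression of $\frac13\widehat\cE$ to $v^\perp$. Then $\dot Y=\cE+O(|\widehat\cE|)$, so $W-Y$ solves the dissipative equation with a source $O(|\widehat\cE|)$.

We have $\tr\dot A=0$. Multiplying \eqref{eq:ric} by $A^{-1}$ and taking the trace, we get the second of the identities
\begin{equation}\label{eq:u}
-\Ric_g(v,v)=\kappa+\tr\cE,\qquad u=h_0+\tfrac12\tr(A^{-1}\cE)-\tfrac12X\tr(A^{-1}W)+\cR .
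\end{equation}
Here $\cR=\frac12\tr\big((A^{-1})^{\cdot}\,W-A^{-1}W^2\big)$, so $|\cR|\leq C|W|(|W|+|\nabla S|)$.

Let $\cE_1S$ be the linearization of $\cE$ at $g_0$. The operator $\cE_1$ is $\mathbf G$-invariant and of order two. The difference $\cE-\cE_1S$ is the sum of a term $O(|S|^2+|\nabla S|^2)$ and of the divergence of a term $p(S)\nabla S$, with $p$ smooth and $p(0)=0$. Multiplication by $C^1$ functions is bounded on $H^{1/2}$, so
\begin{equation}\label{eq:lin}
\|\cE-\cE_1S\|_{-1/2}\leq C\delta_1\tau,\qquad\|\cE\|_{-1/2}\leq C\tau .
\end{equation}

In view of \eqref{eq:u}, we define
\[
\sr S=\tr(\cE_1S),\qquad\su S=\tfrac12\tr(A^{-1}\cE_1S),\qquad Q(S)=\Cov(\sr S,\su S).
\]
When $\xi(v)=0$, the principal symbol of $\cE_1$ is $-\frac12S(v,v)\,\xi\otimes\xi$. So those of $\sr$ and $\su$ are $-\frac12|\xi|^2S(v,v)$ and $-\frac14\langle A^{-1}\xi,\xi\rangle S(v,v)$. By \eqref{eq:symbol}, the symbols of $Q(S)$ and $B_0^\chi(\sr S,\sr S)$ are at least $c|\xi|^3|S|_{\xi^\perp}|^2$ if $\chi(0)>0$. They become positive definite after adding the symbol of $\|D^*S\|_{1/2}^2$. For a fixed such $\chi$, G{\aa}rding's inequality gives
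\begin{equation}\label{eq:garding}
\min\big(Q(S),B_0^\chi(\sr S,\sr S)\big)\geq c\|S\|_{3/2}^2-C\|S\|_1^2\qquad\text{if }D^*S=0 .
\end{equation}

\subsection{The orbit equivalence}
\begin{lemma}\label{lem:conj}
There are a homeomorphism $\Psi$ of $SM$ and a function $a=1+O(\delta_1)$ such that
\[
\Psi(\phi_0^sz)=\phi_g^{s'}\Psi(z),\qquad s'=\int_0^sa(\phi_0^rz)\,dr .
\]
The maps $\Psi$, $\Psi^{-1}$ and $a$ are H\"older, with uniform exponent and constant. If $g_0$ is real hyperbolic, the exponent can be taken to be $1-C\delta_2$.
\end{lemma}

\begin{proof}
We work in $\widetilde M$. A $g_0$-geodesic has $g$-geodesic curvature $O(\delta_1)$. By convexity, it is $O(\delta_1)$-close in $C^1$ to the $g$-geodesic with the same endpoints, finite or at infinity. Given $z$, this $g$-geodesic crosses the stable $g_0$-horosphere of $z$ once, and transversally. Let $\Psi(z)$ be its tangent vector there. Then $1/a(z)$ is the rate of decrease of the $g_0$-Busemann function along $\Psi(z)$, which is a smooth function of $(z,\Psi(z))$.

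Suppose that both curvatures lie in $[-k_2^2,-k_1^2]$. Two vectors at distance $r$ give geodesics that stay at bounded distance for $|s|\leq T:=k_2^{-1}|\log r|$. The corresponding geodesics of the other metric stay at bounded distance for $|s|\leq(1-C\delta_1)T$. So at time zero they are $Ce^{-k_1(1-C\delta_1)T}$-close, up to a time shift. The horosphere condition bounds this shift by the same quantity. This gives the exponent $(1-C\delta_1)k_1/k_2$ for $\Psi$ and for $\Psi^{-1}$.
\end{proof}

By interpolation, $\|a-1\|_{C^\beta}\leq C\tau^c$ for some $\beta>0$. A $\phi_g$-invariant probability measure $\nu$ corresponds to a $\phi_0$-invariant one $\nu'$ by
\begin{equation}\label{eq:transport}
\nu(F)=\nu'(a\cdot F\circ\Psi)/\nu'(a).
\end{equation}
By Abramov's formula, the entropy of $\nu'$ is $\nu'(a)$ times that of $\nu$. So if $\nu$ is the equilibrium state of $\psi$, with pressure $P$, then $\nu'$ is the equilibrium state of $a\cdot(\psi\circ\Psi-P)$. In particular $\mu'=\nu_{-ha}$. Also $h=h_0+O(\delta_1)$, since the metrics are bi-Lipschitz close.

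\subsection{Comparing the X-ray transforms}
The next estimate involves no derivative of the curvature.

\begin{lemma}\label{lem:kernel}
Let $\chi$ be a cutoff of width $N\geq1$, with $N^2\delta_2\leq1$. For polynomial $F,G$ and $0<r<\frac12$,
\begin{align*}
|B_g^\chi(F,G)-B_0^\chi(F,G)|\leq{}&CN^C(\delta_2+\delta_1|\log r|)\|F\|_{-1/2}\|G\|_{-1/2}\\
&+CN^C\delta_2\|\widehat F\|_{L^2(m)}\|\widehat G\|_{L^2(m)}+Cr\|F\|_{C^0}\|G\|_{C^0}.
\end{align*}
\end{lemma}

\begin{proof}
Consider a $g$-geodesic segment of length $s\leq CN$ with initial vector $v$. In a parallel frame, its Jacobi operator is $-A(v)^2+O(N\delta_2)$. Let $\mathcal N=(\mathcal N_{ij})_{i,j=1,2}$ be the block matrix that sends the two boundary values of a normal Jacobi field to its two outward derivatives. Let $\mathcal N^0$ be the same matrix for the equation $y''=A(v)^2y$. The maximum principle gives
\begin{equation}\label{eq:DN}
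|\mathcal N|\leq C(1+1/s),\qquad|\mathcal N-\mathcal N^0|\leq CN\delta_2\min(1,s).
\end{equation}

\emph{Step 1: removing the Jacobian.} Let $J(z,s)$ be the volume density of $g$ in polar coordinates along the geodesic from $z$ to $\phi_g^sz$. Let $J_0(s)=|\sinh s|^{n-1}\cosh^{q-1}s$ be that of $g_0$, and put $j=J/J_0$. On $SM\times\R$, the vector fields $\partial_1=X-\partial_s$ and $\partial_2=\partial_s$ move the first and the second endpoint. Up to sign, $\partial_i\log J=\tr\mathcal N_{ii}$ and $\partial_1\partial_2\log J=\tr(\mathcal N_{12}\mathcal N_{21})$. So \eqref{eq:DN} shows that $j-1$, $\partial_ij$ and $\partial_1\partial_2j$ are $O(N^C\delta_2)$ for $|s|\leq N$. Moreover $j-1$ vanishes to second order at $s=0$.

Define $\widetilde B$ like $B_g^\chi(F,G)$, but with the weight $\chi j$ in place of $\chi$. We have
\[
F(z)G(\phi_g^sz)=(1+\tfrac13\partial_1)(1+\tfrac13\partial_2)\big[\widehat F(z)\widehat G(\phi_g^sz)\big].
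\]
Both vector fields preserve $dm\,ds$. Integrating by parts against $\chi(j-1)$ gives
\[
|\widetilde B-B_g^\chi(F,G)|\leq CN^C\delta_2\|\widehat F\|_{L^2(m)}\|\widehat G\|_{L^2(m)}.
\]

\emph{Step 2: comparing the kernels.} In polar coordinates,
\[
\widetilde B=\frac1{\Vol(S^gM)}\int_M\int_{\widetilde M}\frac{\chi(d_g(x,y))}{J_0(d_g(x,y))}\sum_\pm F(x,\pm v_x)G(y,\pm v_y)\,d\mathrm{vol}_g(y)\,d\mathrm{vol}_g(x),
\]
where $v_x,v_y$ are the velocities at the endpoints of the $g$-geodesic from $x$ to $y$. Let $K_g(x,y)$ be the kernel of this bilinear form with respect to $\mathrm{vol}_{g_0}$. For $g=g_0$ we get the kernel $K_0$ of $B_0^\chi$.

Put $d=d_{g_0}(x,y)$. Both kernels vanish for $d>2N$. As in Lemma \ref{lem:conj}, the geodesics from $x$ to $y$ for the two metrics are $O(\delta_1)$-close in $C^1$, and $d_g=(1+O(\delta_1))d$. The parallel transports along them differ by $O(N\delta_1)$. The derivatives of $d_g$ are given by $v_x$ and $v_y$, and those of $v_x,v_y$ are given by $\mathcal N$. Hence \eqref{eq:DN} yields
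\[
|K_g-K_0|\leq\frac{CN^C\delta_1}{J_0(d)},\qquad|\nabla_{x,y}(K_g-K_0)|\leq\frac{CN^C(\delta_2+\delta_1/d)}{J_0(d)} .
\]

Split $K_g-K_0$ smoothly into parts supported in $\{d\leq2r\}$ and $\{d\geq r\}$. The first part contributes $O(r\|F\|_{C^0}\|G\|_{C^0})$. By Schur's test, the second part and its adjoint map $L^2$ to $H^1$ with norm at most $CN^C(\delta_2+\delta_1|\log r|)$. By duality and interpolation, it maps $H^{-1/2}$ to $H^{1/2}$ with the same bound.
\end{proof}

\begin{corollary}\label{cor:avg}
For polynomial $F$ and $0<r<\frac12$,
\begin{equation}\label{eq:avg}
\|\widehat F\|_{L^2(m)}^2\leq C(1+\delta_1|\log r|)\|F\|_{-1/2}^2+Cr\|F\|_{C^0}^2 .
\end{equation}
Moreover $m(|W|^2)\leq C\tau^2$. If $D^*S=0$, then $m(|W|^2)\geq c\tau^2-C\|S\|_1^2$.
\end{corollary}

\begin{proof}
Let $\chi$ be the product of $e^{-|s|}$ with a nonzero, smooth, even, positive definite function supported in $[-1,1]$. Its Fourier transform is comparable to $(1+\zeta^2)^{-1}$. By the spectral theorem, $B_g^\chi(F,F)$ is comparable to $\|\widehat F\|_{L^2(m)}^2$. Lemma \ref{lem:kernel} with $N=1$ gives \eqref{eq:avg}, after absorbing the term $C\delta_2\|\widehat F\|_{L^2(m)}^2$.

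Now take $r=\tau^3$, so that $\delta_1|\log r|\leq C\tau^c$. The upper bound on $W$ follows from \eqref{eq:WE} and \eqref{eq:lin}. Lemma \ref{lem:kernel} applied to $F=G=\tr\cE$ gives
\[
m(|W|^2)\geq cB_0^\chi(\sr S,\sr S)-C(\delta_2+\tau^c)\tau^2 ,
\]
and \eqref{eq:garding} gives the lower bound.
\end{proof}

\section{Taylor expansion of $\Phi$ at a locally symmetric metric}\label{sec:taylor}

In this section we fix $\alpha\in(0,1)$ and assume that $\|S\|_{C^{2,\alpha}}\leq\eps$. For $\theta\in[0,1]$, let $\mu^\theta$ be the equilibrium state of $-(1-\theta)u$ for $\phi_g$. Thus $\mu^0=m$ and $\mu^1=\mu$.

\begin{proposition}\label{prop:response}
For every polynomial function $G$ and every $\theta\in[0,1]$,
\[
\mu^\theta(G)-m(G)=\theta\,\Cov(G,\su S)+O\big(\tau^{1+c}\|G\|_{-1/2}+\tau^{10}\|G\|_{C^\alpha}\big).
\]
\end{proposition}

\begin{proof}
Write $\approx$ for equality up to the error in the statement. Subtracting a constant, we assume that $m(G)=0$. We apply Lemmas \ref{lem:thermo} and \ref{lem:kernel} with $N$ a large multiple of $|\log\tau|$, and with $r=\tau^{20}$. Then $e^{-cN}$ is below any prescribed power of $\tau$, while powers of $N$ are absorbed by $\tau^c$.

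\emph{Step 1: the potentials.} By interpolation, $\|S\|_{C^{2,\alpha/2}}\leq C\tau^c$, so $\delta_2\leq C\tau^c$. The difference of the Riccati solutions along two nearby orbits solves a dissipative equation, so $W$ is uniformly H\"older. By \eqref{eq:Wbound} and interpolation, there is $\beta>0$ such that $a-1$, $W\circ\Psi$, $\cE\circ\Psi$ and $\cR\circ\Psi$ are $O(\tau^c)$ in $C^\beta$.

Let $F$ be $\frac12\tr(A^{-1}\cE)$ minus its $m$-mean, and let $w=\widehat F+\cR-m(\cR)$. By \eqref{eq:u}, $u-h_L$ is cohomologous to $w$. By \eqref{eq:lin} and Corollary \ref{cor:avg},
\[
\|\widehat F\|_{L^2(m)}\leq C\tau,\qquad\|w-\widehat F\|_{L^2(m)}\leq C\tau^{1+c},\qquad\|\widehat G\|_{L^2(m)}\leq C\|G\|_{-1/2}+C\tau^{10}\|G\|_{C^0}.
\]

The measure $\mu^\theta$ is the equilibrium state of $-u+\theta w$. Let $P$ be the pressure of this potential. The variational principle and Ruelle's inequality give $0\leq P\leq\theta\mu^\theta(w)$. In the notation \eqref{eq:transport}, $m'=\nu_{\psi'}$ and $(\mu^\theta)'=\nu_\psi$, where
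\[
\psi'=-a\cdot u\circ\Psi,\qquad\psi=\psi'+a\cdot(\theta w\circ\Psi-P).
\]
Both potentials are within $C\tau^c$ of constants in $C^\beta$. By Lemma \ref{lem:thermo}(1), any two measures $\nu_1,\nu_2$ among $m_0,\nu_\psi,\nu_{\psi'}$ satisfy
\begin{equation}\label{eq:close}
|\nu_1(Z)-\nu_2(Z)|\leq C\tau^c\nu_2(|Z|)+C_K\tau^K\|Z\|_{C^\beta}
\end{equation}
for every fixed $K$ and every $Z\in C^\beta$. In particular $P\leq C\tau$.

\emph{Step 2: linear response.} Put $\widetilde G=a\cdot\widehat G\circ\Psi$ and $\widetilde F=a\cdot\widehat F\circ\Psi$. Both have zero mean for $m'$. By \eqref{eq:close}, their $L^2(m_0)$-norms obey the bounds just given for $\widehat G$ and $\widehat F$. The function
\[
\psi-\psi'+P-\theta\widetilde F=\theta a\cdot(w-\widehat F)\circ\Psi-P(a-1)
\]
is $O(\tau^{1+c})$ in $L^2(m_0)$, and it is bounded in $C^\beta$. By exponential mixing, its covariance with $\widetilde G$ is $\approx0$. Hence Lemma \ref{lem:thermo}(2) gives
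\[
\nu_\psi(a)\,\mu^\theta(G)=\nu_\psi(\widetilde G)-\nu_{\psi'}(\widetilde G)\approx\theta\,\Cov(\widetilde G,\widetilde F).
\]

\emph{Step 3: returning to the flow of $g$.} Let $\chi$ be a smooth cutoff of width $2N$, equal to $1$ on $[-N,N]$, with bounded $C^4$-norm. Put $\chi_*=\chi-\frac19\chi''$. By \eqref{eq:close}, $Nm_0(\widetilde G)m_0(\widetilde F)\approx0$. We use exponential mixing, and then \eqref{eq:close} with $K$ large enough to absorb the H\"older norm of $\widetilde F\circ\phi_0^s$ for $|s|\leq2N$. This gives
\[
\Cov(\widetilde G,\widetilde F)\approx\int\chi_*(s)\,m_0(\widetilde G\cdot\widetilde F\circ\phi_0^s)\,ds\approx\int\chi_*(s)\,m'(\widetilde G\cdot\widetilde F\circ\phi_0^s)\,ds .
\]
Change $s$ to the time $s'$ of Lemma \ref{lem:conj}. Since $\chi_*(s)=\chi_*(s')+O(N\delta_1)$, the last integral is $\approx m'(a)B_g^{\chi_*}(\widehat G,\widehat F)$. Integration by parts in $s$ gives $B_g^{\chi_*}(\widehat G,\widehat F)=B_g^\chi(G,F)$. The factors $m'(a)$ and $\nu_\psi(a)$ are $1+O(\delta_1)$, so
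\[
\mu^\theta(G)\approx\theta B_g^\chi(G,F).
\]

\emph{Step 4: passing to $g_0$.} By Lemma \ref{lem:kernel}, $B_g^\chi(G,F)\approx B_0^\chi(G,F)$. Since $m(G)=m(F)=0$, we have $m_0(G)=O(\delta_1\|G\|_{-1/2})$ and $m_0(F)=O(\delta_1\tau)$. So exponential mixing gives $B_0^\chi(G,F)\approx\Cov(G,F)$. Finally, $\Cov(G,F)\approx\Cov(G,\su S)$ by \eqref{eq:lin} and the boundedness of $\Cov$ for $\|\cdot\|_{-1/2}$.
\end{proof}

Let $\cH(g)=\log h(g)+\frac1n\log\Vol(g)$ be the scale-invariant entropy, and define
\[
\cH''(S)=-\tfrac12\Cov(\pi_2^*S,\su S).
\]

\begin{corollary}\label{cor:taylor}
If $\|S\|_{C^{2,\alpha}}\leq\eps$, then
\begin{align}
\Phi(g_0+S)&=Q(S)+O(\tau^{2+c}),\label{eq:PhiQ}\\
(h-h_L)(g_0+S)&=\tfrac12\Cov(\su S,\su S)+O(\tau^{2+c}).\label{eq:hhL}
\end{align}
For every smooth $S$, as $s\to0$,
\begin{equation}\label{eq:Hexp}
\cH(g_0+sS)=\cH(g_0)+\tfrac12s^2\cH''(S)+o(s^2).
\end{equation}
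\end{corollary}

\begin{proof}
For \eqref{eq:PhiQ}, take $G=\tr\cE$ and $\theta=1$, and use \eqref{eq:lin}.

Differentiating the pressure of $-(1-\theta)u$ gives $h-h_L=\int_0^1(\mu^\theta-m)(u)\,d\theta$. We insert \eqref{eq:u} and apply the proposition to $G=\frac12\tr(A^{-1}\cE)$. Since $m(|\cR|)\leq C\tau^2$, estimate \eqref{eq:close} gives $(\mu^\theta-m)(\cR)=O(\tau^{2+c})$. This proves \eqref{eq:hhL}.

Finally, \eqref{eq:KKW} gives $d\cH_g(S)=-\frac12(\mu_g-m_g)(S(v,v))$. For $g=g_0+sS$, the proposition shows that this equals $s\cH''(S)+o(s)$.
\end{proof}

\section{Positivity of the Hessian of $\Phi$}\label{sec:hessian}

We first show that the minimum of the entropy is nondegenerate. For real hyperbolic metrics this is due to Flaminio \cite{Fla}. The proof below keeps track of the defect in the Jacobian estimate of \cite{BCG95,BCG96}.

\begin{proposition}\label{prop:BCG}
For all $S\in\cT$, we have $\cH''(S)\geq c\|S\|_0^2$.
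\end{proposition}

\begin{proof}
Let $g=g_0+sS$ with $s>0$ small. Let $b_\xi$ and $b_\xi^0$ be the Busemann functions of $g$ and $g_0$, for $\xi\in\partial\widetilde M$. Let $\omega_x$ be the Patterson--Sullivan measure of $g$ at $x$, normalized to have mass one. The natural map $\mathcal F$ of \cite{BCG96} is defined by
\[
\int db_\xi^0(\mathcal F(x))\,d\omega_x(\xi)=0 .
\]
It is $C^1$ and $\Gamma$-equivariant. Put $v_\xi=\nabla^gb_\xi(x)$ and $v_\xi^0=\nabla b_\xi^0(\mathcal F(x))$, and set
\[
\mathsf H=\int v_\xi^0\otimes v_\xi^0\,d\omega_x,\qquad\mathsf H'=\int v_\xi\otimes v_\xi\,d\omega_x,\qquad\mathsf K=\int A(v_\xi^0)\,d\omega_x .
\]
Differentiating the definition gives $\mathsf K\,d\mathcal F=h\int v_\xi^0\otimes v_\xi\,d\omega_x$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dF}
d\mathcal F=h\,\mathsf K^{-1}\mathsf H^{1/2}\,\Theta\,\mathsf H'^{1/2}\qquad\text{with }\|\Theta\|\leq1 .
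\end{equation}
Write $n\mathsf H=\Id+E$ and $n\mathsf H'=\Id+E'$, where $E$ and $E'$ are trace-free.

As $s\to0$, the Busemann functions converge locally in $C^1$, uniformly in $\xi$. The measures $\omega_x$ converge to the visual measures of $g_0$, by uniqueness of the conformal density. So $E,E'\to0$ and $\Theta\to\Id$ uniformly, and $\mathcal F\to\mathrm{id}$ in $C^1$.

Let $\mathsf P$ be the linear map on symmetric endomorphisms with $\mathsf P(v\otimes v)=P_v$ for unit $v$. By isotropy, $\mathsf P(\Id)=(q-1)\Id$. Hence
\[
n\mathsf K=h_0\Id+\mathsf P(E)-E,\qquad\tr\mathsf P(E)=0 .
\]
In an orthonormal eigenbasis $(e_i)$ of $E$, the symmetric matrix $\big(\tr(P_{e_i}P_{e_j})\big)$ has nonnegative entries and row sums $(q-1)^2$. Thus $|\mathsf P(E)|\leq(q-1)|E|$ in the Hilbert--Schmidt norm. Expanding the determinants gives
\[
\log\frac{h_0^n\det\mathsf H^{1/2}\det\mathsf H'^{1/2}}{\det\mathsf K}\leq-\Big(\frac14-\frac{q^2}{2h_0^2}\Big)|E|^2-\frac14|E'|^2+O(|E|^3+|E'|^3).
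\]
We have $h_0^2>2q^2$, because $h_0\geq2$ when $q=1$, and $h_0\geq3q-2$ when $q\geq2$.

Put $\mathcal D=|E|+|E'|+|\Id-\Theta^T\Theta|$. Then \eqref{eq:dF} yields
\[
\operatorname{Jac}\mathcal F\leq(h/h_0)^n(1-c\mathcal D^2),\qquad|\mathcal F^*g_0-(h/h_0)^2g|\leq C\mathcal D .
\]
Integrate the first inequality over $M$ and use \eqref{eq:Hexp}. We get $\int_M\mathcal D^2\leq Cs^2\cH''(S)+o(s^2)$, and in particular $\cH''(S)\geq0$. Since $\int_M\tr S=0$, we have $h=h_0+O(s^2)$. Therefore
\begin{equation}\label{eq:natural}
\|\mathcal F^*g_0-g_0-sS\|_0\leq Cs\sqrt{\cH''(S)}+o(s).
\end{equation}

Write $\mathcal F=\exp V$. Then $\mathcal F^*g_0-g_0=2DV+o(1)(|V|+|\nabla V|)$. Bochner's formula gives $\|V\|_1\leq C\|DV\|_0$, so \eqref{eq:natural} implies $\|V\|_1=O(s)$. We may thus replace $\mathcal F^*g_0-g_0$ by $2DV$ in \eqref{eq:natural}. As $S$ is orthogonal to $DV$, we obtain $\|S\|_0\leq C\sqrt{\cH''(S)}$.
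\end{proof}

\begin{proposition}\label{prop:coercive}
For all $S\in\cT$, we have $c\|S\|_{3/2}^2\leq Q(S)\leq C\|S\|_{3/2}^2$.
\end{proposition}

\begin{proof}
The upper bound follows from Section \ref{sec:xray}. By \eqref{eq:linRic} and \eqref{eq:u}, $\sr S$ differs from $-\frac12\pi_2^*\Delta_ES$ by a coboundary. So $Q(S)=-\frac12\Cov(\pi_2^*\Delta_ES,\su S)$.

Decompose $S=\sum_\lambda S_\lambda$, with $S_\lambda\in\cT$ and $\Delta_ES_\lambda=\lambda S_\lambda$. By \eqref{eq:casimir}, Proposition \ref{prop:BCG} and \eqref{eq:koiso},
\[
Q(S)=\sum_\lambda\lambda\,\cH''(S_\lambda)\geq c\sum_\lambda\lambda\|S_\lambda\|_0^2\geq c\|S\|_1^2 .
\]
Together with \eqref{eq:garding}, this gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}(1)]
By Lemma \ref{lem:slice}, we have $\Phi(g)=c_g\Phi(g_0+S_g)$, with $c_g$ close to $1$ and $S_g\in\cT$ small in $C^{2,\alpha}$. Now apply \eqref{eq:deriv}, \eqref{eq:PhiQ} and Proposition \ref{prop:coercive}.
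\end{proof}

\section{$C^2$ perturbations of a hyperbolic metric}\label{sec:C2}

In this section $g_0$ is real hyperbolic, $S\in\cT$, and we assume only \eqref{eq:standing}. Now $A$ is the identity of $v^\perp$. So $\su=\frac12\sr$, and \eqref{eq:ric} reads $\dot W+2W+W^2=\cE$. Put
\[
I_\mu=\mu(|W|^2),\qquad I_m=m(|W|^2),\qquad\Xi(g)=2h(g)-h_0+\tfrac1n\Sb(g).
\]
For an invariant probability measure $\nu$, the Riccati equation gives
\[
\nu(-\Ric_g(v,v))=\nu(\tr U^2)=2\nu(u)-h_0+\nu(|W|^2).
\]
As in Manning's proof \cite{Man04}, we take $\nu=\mu$ and use Ruelle's inequality. We also take $\nu=m$. This gives
\begin{equation}\label{eq:manning}
\Phi(g)\geq I_\mu+\Xi(g),\qquad I_m+\Xi(g)=2(h-h_L)(g).
\end{equation}

\subsection{Comparing the Bowen--Margulis and Liouville measures}
We have no uniform modulus of continuity for $W$. The substitute is that $\widehat\cE$ is close in $L^2$ to a Lipschitz function, for both measures.

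\begin{lemma}\label{lem:compare}
There is $c_0>0$ such that the following holds for each small $\eta>0$, provided that $\eps$ is small enough in terms of $\eta$. First,
\begin{equation}\label{eq:energies}
I_\mu\leq C\tau^{2-\eta},\qquad I_m\leq C\tau^{-\eta}(I_\mu+\tau^{20}).
\end{equation}
Second, for every $Z\in C^1(SM)$ and every entry $F$ of $\cE$,
\begin{equation}\label{eq:test}
|(\mu-m)(Z)|\leq C\tau^{c_0}\|Z\|_{C^1},\qquad|(\mu-m)(\widehat FZ)|\leq C\tau^{1+c_0}\|Z\|_{C^1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta'=\eta/50$. Apply Lemma \ref{lem:thermo}(1) to $\mu'=\nu_{-ha}$ and $m_0$, with a bump function at scale $r$ and with $N$ a multiple of $|\log r|$. Then use that $\Psi^{\pm1}$ have H\"older exponent $1-C\eps$. For small $\eps$, we find that every ball of radius $r\leq1$ in $SM$ has $\mu$-measure between $cr^{2n-1+\eta'}$ and $Cr^{2n-1-\eta'}$. Partition $SM$ into cells comparable to such balls. For $\{\nu_1,\nu_2\}=\{\mu,m\}$ and every Lipschitz function $f\geq0$, we get
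\begin{equation}\label{eq:frostman}
\nu_1(f)\leq Cr^{-\eta'}\big(\nu_2(f)+r\Lip f\big).
\end{equation}

Let $F_r$ be the polynomial function obtained by mollifying the coefficients of $F$ at scale $r$. Then $|F_r|\leq C$, $\Lip F_r\leq C/r$ and $\|F_r-F_{r/2}\|_{-1/2}\leq Cr^{1/2}$. By \eqref{eq:avg}, the function $f=(\widehat F_r-\widehat F_{r/2})^2$ satisfies $m(f)\leq Cr|\log r|$. By \eqref{eq:frostman} at scale $r^2$, it satisfies $\mu(f)\leq Cr^{1-2\eta'}|\log r|$. Summing over dyadic scales gives $\|\widehat F-\widehat F_r\|_{L^2(\nu)}\leq Cr^{1/3}$ for $\nu=\mu,m$.

Taking $r=\tau^{30}$, we obtain a function $G$ with
\[
|G|\leq C,\qquad\Lip G\leq C\tau^{-30},\qquad\|\widehat F-G\|_{L^2(\nu)}\leq C\tau^{10}\quad(\nu=\mu,m).
\]
Apply \eqref{eq:frostman} to $G^2$ at scale $\tau^{50}$, and sum over the entries of $\cE$. By \eqref{eq:WE} and Corollary \ref{cor:avg}, this proves \eqref{eq:energies}. It also gives $\nu(G^2)\leq C\tau^{2-\eta}$ for $\nu=\mu,m$.

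Next, $h=h_0+O(\delta_1)$ and $h_L=h_0+m(\tr W)=h_0+O(\tau)$. So $\mu'$ and $m'$ have entropy at least $h_0-C\tau^c$. Lemma \ref{lem:thermo}(3) and \eqref{eq:transport} give $c_1\in(0,1)$, independent of $\eta$, such that
\begin{equation}\label{eq:TV}
|(\mu-m)(f)|\leq C\tau^{c_1}\|f\|_{C^0}+C\tau^{50}\Lip f
\end{equation}
for every Lipschitz function $f$. This contains the first bound in \eqref{eq:test}.

For the second, let $G^*$ be the truncation of $G$ at the heights $\pm\tau^{1-c_1/2}$. For $\nu=\mu,m$,
\[
\nu(|G-G^*|)\leq\nu(G^2)\,\tau^{-1+c_1/2}\leq C\tau^{1+c_1/2-\eta}.
\]
By \eqref{eq:TV}, $|(\mu-m)(G^*Z)|\leq C\tau^{1+c_1/2}\|Z\|_{C^1}$. So we can take $c_0=c_1/4$ and any $\eta\leq c_1/4$.
\end{proof}

\subsection{The low frequencies}
Fix a small $\gamma>0$, depending only on $(M,g_0)$, and let $\eta<\gamma/2$. Write $S=S_1+S_2$, where $S_1$ is the spectral projection of $S$ on $\{\Delta_E\leq\tau^{-2\gamma}\}$. Then $S_1,S_2\in\cT$, and
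\begin{equation}\label{eq:split}
\Lambda:=\|S_1\|_{C^3}\leq C\tau^{1-(n+3)\gamma},\qquad\|S_2\|_1\leq C\tau^{1+\gamma/2}.
\end{equation}
Section \ref{sec:taylor} applies to $g_1=g_0+S_1$, with $\alpha=\frac12$. Let $W_1$ be the tensor $W$ of $g_1$, and put $I_1=m_{g_1}(|W_1|^2)$.

\begin{proposition}\label{prop:low}
If $\gamma$ is small enough, then
\[
\Xi(g)\geq\Xi(g_1)-C\tau^{2+\gamma/2},\qquad I_\mu\geq I_1-C\tau^{2+\gamma/2}.
\]
\end{proposition}

\begin{proof}
\emph{The term $\Xi$.} On $S^{g_1}M$ we have $|v|_g\leq1+\frac12G$, where $G=S_2(v,v)$. Since $\int_M\tr S_2=0$, we have $m_{g_1}(G)=O(\tau\|S_2\|_0)$. Proposition \ref{prop:response} for $g_1$ then gives $\mu_{g_1}(G)=O(\tau\|S_2\|_0+\tau^{10})$. By \eqref{eq:KK} and \eqref{eq:split},
\[
h(g)\geq h(g_1)-C\tau^{2+\gamma/2}.
\]

The derivative of $\Sb$ at $g'=g_0+S'$ in the direction $S_2$ is
\[
-\frac1{\Vol(g')}\int_M\big\langle\Ric_{g'}-\tfrac12(\mathrm{Scal}_{g'}-\Sb(g'))g',S_2\big\rangle_{g'}\,d\mathrm{vol}_{g'} .
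\]
It vanishes for $S'=0$. After one integration by parts, it is $O(\|S'\|_1\|S_2\|_1)$ when $S'$ is small in $C^1$. Integrating from $g_1$ to $g$ gives $\Sb(g)=\Sb(g_1)+O(\tau^{2+\gamma/2})$. This proves the first inequality.

\emph{The term $I_\mu$.} Let $\nabla_{X_0}$ and $\nabla_X$ be the covariant derivatives along the flows of $g_0$ and $g$. Define
\[
Z=(2+\nabla_{X_0})^{-1}\cE_1S_1,\qquad V=(2-\nabla_{X_0})^{-1}Z .
\]
Since $\|d\phi_0^s\|\leq Ce^{|s|}$, the sections $Z$, $V$ and $\nabla_{X_0}V$ are $O(\Lambda)$ in $C^1$. The Riccati equation of $g_1$ shows that $2+\nabla_{X_{g_1}}$ maps $W_1-Z$ to a term $O(\Lambda^2)$. So $W_1=Z+O(\Lambda^2)$, and
\begin{equation}\label{eq:I1}
I_1=m_0(|Z|^2)+O(\Lambda^3).
\end{equation}

Put $Z'=(2-\nabla_X)V=Z+O(\delta_1\Lambda)$. We use $|W|^2\geq2\langle W,Z'\rangle-|Z'|^2$ and integrate by parts along the flow:
\[
I_\mu\geq2\mu\langle\cE-W^2,V\rangle-\mu(|Z'|^2).
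\]
By \eqref{eq:energies}, $\mu\langle W^2,V\rangle=O(\Lambda\tau^{2-\eta})$. By \eqref{eq:delta1} and \eqref{eq:test}, $\mu(|Z'|^2)=m_0(|Z|^2)+O(\tau^c\Lambda^2)$.

For the main term, let $X$ and $X_0$ act on entries. For $\nu=\mu,m$, we have
\[
\nu\langle\cE,V\rangle=\nu\big\langle\widehat\cE,V-\tfrac13XV\big\rangle=\nu\big\langle\widehat\cE,V-\tfrac13X_0V\big\rangle+O(\delta_1\Lambda\tau^{1-\eta}).
\]
So \eqref{eq:test} gives $\mu\langle\cE,V\rangle=m\langle\cE,V\rangle+O(\tau^{1+c}\Lambda)$. By \eqref{eq:lin} and the bound on $dm/dm_0$,
\[
m\langle\cE,V\rangle=m_0\langle\cE_1S,V\rangle+O(\delta_1\tau\Lambda).
\]
The tensor $S_2$ does not contribute to the last integral, by \eqref{eq:casimir}. Thus
\[
m_0\langle\cE_1S,V\rangle=m_0\langle(2+\nabla_{X_0})Z,V\rangle=m_0(|Z|^2).
\]

Altogether, $I_\mu\geq I_1-C\tau^{2+c-C\gamma}$, where $c$ and the constant in the exponent do not depend on $\gamma$ or $\eta$. This proves the second inequality for small $\gamma$.
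\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}(2)]
By Lemma \ref{lem:slice}, we may assume that $g=g_0+S$, with $0\neq S\in\cT$ satisfying \eqref{eq:standing}. Put $\tau_1=\|S_1\|_{3/2}$. We prove two lower bounds for $\Phi(g)$.

First, \eqref{eq:manning} and Proposition \ref{prop:low} give $\Phi(g)\geq2(h-h_L)(g_1)-C\tau^{2+\gamma/2}$. By \eqref{eq:hhL}, $2(h-h_L)(g_1)=\frac12Q(S_1)+O(\tau^{2+c})$. For small $\gamma$, Proposition \ref{prop:coercive} yields
\begin{equation}\label{eq:first}
\Phi(g)\geq c\tau_1^2-C\tau^{2+\gamma/2}.
\end{equation}

Second, \eqref{eq:manning} and Corollary \ref{cor:avg} for $g_1$ give $\Xi(g_1)\geq-I_1\geq-C\tau_1^2$. By \eqref{eq:energies} and Corollary \ref{cor:avg} for $g$,
\[
I_\mu\geq c\tau^{2+\eta}-C\|S\|_1^2-\tau^{20}.
\]
Moreover $\|S\|_1^2\leq C\tau_1^2+C\tau^{2+\gamma}$, by \eqref{eq:split}. So \eqref{eq:manning} and Proposition \ref{prop:low} give
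\begin{equation}\label{eq:second}
\Phi(g)\geq c\tau^{2+\eta}-C\tau_1^2-C\tau^{2+\gamma/2}.
\end{equation}

Add a large multiple of \eqref{eq:first} to \eqref{eq:second}. Since $\eta<\gamma/2$, we get $\Phi(g)\geq c\tau^{2+\eta}$ for small $\eps$. The theorem follows from \eqref{eq:deriv}, after replacing $\eta$ by $\eta/2$ and decreasing $\eps$.
\end{proof}

\section{Monotonicity for all times}\label{sec:flow}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $r>2$, we may assume that $r=2+\alpha$ with $\alpha\in(0,1)$. Consider the Ricci--DeTurck flow with background metric $g_0$,
\[
\partial_t\tilde g=-2(\Ric_{\tilde g}+\kappa\tilde g)+\mathcal L_V\tilde g,\qquad\tilde g(0)=g,
\]
where $V$ is the DeTurck vector field. The NRF is obtained from $\tilde g$ by diffeomorphisms, rescalings and an increasing change of time. These operations do not affect the sign of $\Phi$ or of the curvature.

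For $S=\tilde g-g_0$, the equation has the form
\[
\partial_tS=\tilde g^{ij}\nabla_i\nabla_jS+p_1(S)+p_2(S)(\nabla S,\nabla S),
\]
with $p_1,p_2$ smooth and $p_1(0)=0$. Its linearization is $-\Delta_E$, which has negative spectrum by \eqref{eq:koiso}. We apply the principle of linearized stability \cite[Theorem 9.1.2]{Lun}, whose use for the Ricci flow goes back to \cite{GIK}. If $\|S(0)\|_{C^{2,\alpha}}$ is small, the solution is global and $\|S(t)\|_{C^{2,\alpha}}\leq Ce^{-ct}\|S(0)\|_{C^{2,\alpha}}$.

Suppose now that only $\|S(0)\|_{C^2}$ is small. Let $\zeta=|S|^2+|\nabla S|^2+|\nabla^2S|^2$, and differentiate the equation twice. The terms containing $\nabla^3S$ are absorbed by the term $-c|\nabla^3S|^2$ coming from the diffusion. So, as long as $\zeta$ is small,
\[
\partial_t\zeta\leq\tilde g^{ij}\nabla_i\nabla_j\zeta+C\zeta .
\]
By the maximum principle, the solution exists on $[0,1]$, and there $\|S(t)\|_{C^2}\leq C\|S(0)\|_{C^2}$. By parabolic regularity, $S(1)$ is small in $C^{2,1/2}$, so the previous paragraph applies from time $1$.

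In both cases, $\tilde g(t)$ stays in the neighborhood of Theorem \ref{thm:stab} for all $t\geq0$. The rescaling factors are bounded, so the NRF is global and negatively curved. Theorem \ref{thm:stab} gives $\Phi(g(t))>0$ unless $g(t)$ is locally symmetric. In that case, backward uniqueness for the Ricci flow \cite{Kot} shows that $g$ is locally symmetric, which we excluded. We conclude by \eqref{eq:deriv}.
\end{proof}

\section{Metrics for which the entropy increases}\label{sec:counter}

The measure of maximal entropy concentrates where the geometry has the largest entropy, whereas $\Sb$ is an average over the whole manifold. We use a long cyclic cover to separate the two.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{Step 1: a family of metrics on $M$.} For $n\geq3$, the trace-free divergence-free tensors form an infinite-dimensional space \cite{BEM}, which is preserved by $\Delta_E$. Choose such a tensor with $\|S\|_0=1$ and $\Delta_ES=\lambda S$, where $\lambda$ is large. By Section \ref{sec:xray},
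\[
\cH''(S)\leq C\|S\|_{-1/2}\|S\|_{3/2}\leq C\sqrt\lambda .
\]
Let $\bar g_s$ be $g_0+sS$, rescaled to have the volume of $g_0$. By \eqref{eq:Hexp} and \cite[Theorem 4.60]{Bes},
\[
\log\frac{h(\bar g_s)}{h_0}=\frac{s^2}2\cH''(S)+o(s^2),\qquad\Sb(\bar g_s)=-n\kappa-\frac{\lambda s^2}{4\Vol(g_0)}+o(s^2).
\]
Put $p=\lambda^{3/4}$, $g_s=e^{2ps^2}\bar g_s$ and $g_s'=e^{ps^2}\bar g_s$. Fix $\lambda$ large, and then $s_0>0$ small. For $0<|s|\leq s_0$, we have
\begin{equation}\label{eq:family}
h(g_s')<h_0,\qquad\Sb(g_s)<-n\kappa,
\end{equation}
and $g_s,g_s'$ are as close to $g_0$ in $C^\ell$ as we wish.

\emph{Step 2: the metrics on the covers.} Let $\vartheta:M\to\R/\mathbb Z$ be a smooth map that is surjective on fundamental groups. Let $M_k$ be the associated $k$-fold cyclic cover, and $\vartheta_k:M_k\to\R/k\mathbb Z$ the lifted map. Put $s_k=s_0\sin(2\pi\vartheta_k/k)$, and define metrics on $M_k$ by
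\[
G_k(x)=g_{s_k(x)}(x),\qquad G_k'(x)=g'_{s_k(x)}(x)=e^{-ps_k(x)^2}G_k(x).
\]
All derivatives of $s_k$ are $O(1/k)$. So for large $k$, both metrics are negatively curved and $\eps$-close to $g_0$ in $C^\ell$. The curvature of $G_k$ at $x$ is that of $g_{s_k(x)}$, up to $O(1/k)$. Hence $\Sb(G_k)$ converges to a weighted average of the numbers $\Sb(g_s)$, and \eqref{eq:family} gives
\begin{equation}\label{eq:limS}
\lim_{k\to\infty}\Sb(G_k)<-n\kappa .
\end{equation}

\emph{Step 3: $\limsup h(G_k')\leq h_0$.} Fix an orbit $\Gamma o\subset\widetilde M$. It is $L$-dense for all the metrics considered here, for some fixed $L$. For such a metric $g$, let $n_g(R)$ be the largest number of orbit points in a ball of radius $R$. Subdividing geodesics gives $n_g(jR)\leq n_g(R+2L)^j$, so
\[
h(g)\leq R^{-1}\log n_g(R+2L).
\]
Fix $R$. For large $k$, each $G_k'$-ball of radius $R+2L$ lies in a $g_s'$-ball of radius $R+3L$, for some $|s|\leq s_0$. As $R\to\infty$, $R^{-1}\log n_{g_s'}(R+3L)$ tends to $h(g_s')\leq h_0$. This convergence is uniform in $s$, since nearby parameters give metrics with bi-Lipschitz constant close to $1$. The claim follows.

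\emph{Step 4: $\liminf h(G_k)\geq h_0$.} Let $h=h(G_k)$. Let $(\omega_x)$ be the Patterson--Sullivan density of $G_k$, now not normalized, and $b_\xi$ its Busemann functions. The total mass $f(x)=\omega_x(\partial\widetilde M)$ is a positive $C^2$ function on $M_k$, and
\[
-\operatorname{div}\nabla f(x)=h\int\big(u(\nabla b_\xi(x))-h\big)\,d\omega_x(\xi).
\]
Fix $T>0$, and let $\Omega=\{|\vartheta_k|<T\}$. As $k\to\infty$, the tensor $\cE$ of $G_k$ tends to zero uniformly within any bounded distance of $\Omega$. By \eqref{eq:Wbound}, $u\to h_0$ uniformly over $\Omega$.

Barta's inequality now shows that the first Dirichlet eigenvalue of $\Omega$ is at least $h(h_0-h)-o(1)$. The test function $\cos(\pi\vartheta_k/2T)$ shows that it is $O(T^{-2})$. Since $h$ is bounded below and $T$ is arbitrary, the claim follows.

\emph{Step 5: conclusion.} By \eqref{eq:KK} and Steps 3 and 4,
\[
\mu_{G_k}\big(e^{-ps_k^2/2}\big)\geq h(G_k)/h(G_k')\geq1-o(1).
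\]
Hence $\mu_{G_k}(s_k^2)\to0$. Since $-\Ric_{G_k}(v,v)=\kappa+O(|s_k|+1/k)$, we obtain from \eqref{eq:limS} that
\[
\lim_{k\to\infty}\Phi(G_k)=\kappa+\tfrac1n\lim_{k\to\infty}\Sb(G_k)<0 .
\]
By \eqref{eq:deriv}, the metric $g=G_k$ has the required properties for large $k$.
\end{proof}

\end{document}
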